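\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sobolev Regularity of the Bergman Projection]{A Short Proof of Sharp Sobolev Regularity for the Bergman Projection on a Non-Hyperconvex Stein Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Harrington showed that each $r\in(0,\frac12)$ is the exact threshold for Sobolev regularity of the Bergman projection on $(p,0)$-forms on some smoothly bounded, non-hyperconvex Stein domain in a flat K\"ahler surface.  We give a short proof.  A non-holomorphic change of variables turns the domain into the product of a disc and a torus, and the Bergman projection into a direct sum of rank-one projections on the disc.  One telescoping sum then gives both regularity and its failure at the threshold, for every $p$.
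\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a relatively compact domain with smooth boundary in a Hermitian manifold $M$.  We write $A^2_{p,0}(\Omega)$ for the subspace of holomorphic forms in $L^2_{p,0}(\Omega)$, and $P^p_\Omega$ for the orthogonal projection onto it, the Bergman projection.  We are concerned with the values of $s$ for which $P^p_\Omega$ preserves the $L^2$ Sobolev space $W^s_{p,0}(\Omega)$, and with whether it preserves smoothness up to the boundary.

For pseudoconvex domains in $\mathbb{C}^2$, no single $s>0$ works on every domain, and smoothness need not be preserved.  These results are due to Barrett \cite{Bar92} and Christ \cite{Chr96}, respectively, and both use the worm domains of \cite{DiFo77}.  On a fixed domain, however, Berndtsson and Charpentier \cite{BeCh00} obtained estimates for small $s$ from a suitable bounded plurisubharmonic exhaustion function.  A domain with a bounded plurisubharmonic exhaustion function is called hyperconvex.  In a general manifold, a smoothly bounded Stein domain need not be hyperconvex.  Starting from examples of Diederich and Ohsawa \cite{DiOh82}, Barrett \cite{Bar86}, and Kiselman \cite{Kis91}, Harrington \cite[Theorem 1.1]{Har24a} showed that some regularity can survive in that case:

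\begin{thm}
\label{thm:main}
  Let $0<r<\frac12$ and $p\in\{0,1,2\}$.  There are a flat K\"ahler manifold $M$ of complex dimension $2$ and a domain $\Omega\subset M$ with the following properties:
  \begin{enumerate}
    \item $\Omega$ is relatively compact and has real-analytic boundary;
    \item $\Omega$ is Stein but not hyperconvex;
    \item $P^p_\Omega$ is bounded on $W^s_{p,0}(\Omega)$ whenever $0\leq s<r$;
    \item $P^p_\Omega f\notin W^r_{p,0}(\Omega)$ for some $f\in C^\infty_{p,0}(\overline\Omega)$.
  \end{enumerate}
\end{thm}

We will obtain Theorem \ref{thm:main} from Proposition \ref{prop:geometry} and Corollary \ref{cor:sharp}.  Our form $f$ will even be real-analytic on all of $M$.

The only earlier proof known to us is the one in \cite{Har24a}.  It maps $\Omega$ biholomorphically onto a non-Lipschitz Reinhardt domain, and carries over the metric, the boundary distance, and the Sobolev spaces.  It then builds orthonormal bases in each degree and estimates their weighted norms with two families of special functions.  Steinness comes from a Levi form computation and the theorem of \cite{DiOh82}.

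We use the same domains, but replace the biholomorphism by a rotation of one variable.  This map is not holomorphic, but it preserves volume, is real-analytic across the boundary, and identifies $\Omega$ with the product of a disc and a torus.  On each Fourier coefficient along the torus, $P^p_\Omega$ acts as the projection onto a single complex power $\zeta^\alpha$ on the disc.  The degree $p$ only determines which exponents $\alpha$ occur.  The problem is thereby reduced to one integral over the disc, which we handle with the binomial series.  No singular metric, special function, or Levi form computation is needed.

Several ideas are borrowed.  The use of rotational symmetry to reduce to one variable goes back to \cite{Kis91} and \cite{Bar92}, and we pass from weighted $L^2$ estimates to Sobolev estimates as in \cite{BeCh00}.  From \cite{Har24a} we keep the reduction to a ratio of weighted norms and the device of bounding it by H\"older's inequality and a recurrence.  Our recurrence is an instance of a classical relation of Gauss (see Remark \ref{rem:Gauss}).  For $p\in\{0,1\}$ we must choose the parameter of the domain differently from \cite{Har24a}; Remark \ref{rem:comparison} explains why.

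\section{Basic Properties}

We use coordinates $(z,w)$ on $\mathbb{C}^2$, with $w=x+iy$.  Let
\[
  \Delta=\set{\zeta\in\mathbb{C}:|1-\zeta|<1}\quad\text{and}\quad\delta=1-|1-\zeta|^2.
\]
Logarithms and powers of $\zeta\in\Delta$ are taken on the principal branch.

\begin{defn}
\label{defn:domain}
  Fix $\mu>1$.  Let $M$ be the quotient of Euclidean $\mathbb{C}^2$ by the group $G$ generated by
  \[
    (z,w)\mapsto(z,w+4\pi)\quad\text{and}\quad(z,w)\mapsto(e^{2\pi i\mu}z,w+2\pi i\mu).
  \]
  The function $\zeta=e^{-iy}z$ is $G$-invariant.  Let $\Omega\subset M$ and $\tilde\Omega\subset\mathbb{C}^2$ be the sets on which $\zeta\in\Delta$.
\end{defn}

The substitution $(z_1,z_2)=(-z,e^{-iw/2})$ takes $\Omega$ to the domain $\Omega_\mu$ of \cite{Har24a}.

Let $E=\mathbb{C}/(4\pi\mathbb{Z}+2\pi i\mu\mathbb{Z})$.  The map $(z,w)\mapsto(\zeta,w)$ induces a real-analytic diffeomorphism $M\to\mathbb{C}\times E$.  It preserves volume, since it is a rotation in $z$ for each fixed $w$.  We use it to identify
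\begin{equation}
\label{eq:product}
  \Omega=\Delta\times E.
\end{equation}
In particular, $\delta$ is comparable on $\Omega$ to the distance to $\partial\Omega$.

\begin{prop}
\label{prop:geometry}
  The manifold $M$ is flat and K\"ahler, and $\Omega$ is a relatively compact domain with real-analytic boundary.  Moreover, $\Omega$ is Stein but not hyperconvex.
\end{prop}

\begin{proof}
  The group $G$ acts freely and properly discontinuously by holomorphic isometries.  Together with \eqref{eq:product}, this proves the first sentence.

  Write $\log\zeta=\xi+i\eta$, so that $|\eta|<\frac\pi2$.  On $\tilde\Omega$, the function $\ell=\log\zeta+iy$ is a continuous logarithm of $z$.  Hence $(\ell,i(w-\ell))$ are local holomorphic coordinates, and their real parts are $(\xi,\eta)$.  The exhaustion function
  \[
    -\log\delta=-\xi-\log(2\cos\eta-e^\xi)
  \]
  has positive definite Hessian in $(\xi,\eta)$, because $2\cos\eta-e^\xi$ has negative definite Hessian.  It is therefore strictly plurisubharmonic.  By Grauert's theorem, a manifold with a smooth strictly plurisubharmonic exhaustion function is Stein \cite[Theorem 5.2.10]{Hor90}.

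  If $\Omega$ were hyperconvex, it would carry a plurisubharmonic function $\phi<0$ tending to $0$ at $\partial\Omega$.  For $\re\tau<\log2$, the point $(e^\tau,\tau)$ has $\zeta=e^{\re\tau}\in\Delta$, and its class in $M$ has period $2\pi i\mu$ in $\tau$.  Thus $\phi(e^\tau,\tau)$ is a negative subharmonic function of $e^{\tau/\mu}$ on a punctured disc, and it tends to $0$ at the puncture.  Its subharmonic extension to the disc violates the maximum principle.
\end{proof}

\section{An Integration Formula}

For $\alpha\in\mathbb{C}$ and $t>-1$, set
\[
  I_\alpha(t)=\int_\Delta|\zeta^\alpha|^2\delta^t\,dA.
\]
For fixed $\alpha$, $|\zeta^\alpha|$ is comparable to $|\zeta|^{\re\alpha}$, so $\zeta^\alpha\in L^2(\Delta)$ exactly when $\re\alpha>-1$.  Both regularity and irregularity will come from the next lemma.

\begin{lem}
\label{lem:integral}
  Let $a=\re\alpha>-1$ and $0\leq s<\frac12$.  Then $I_\alpha(-2s)$ is finite if and only if $s<1+a$, and in that case
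  \begin{equation}
  \label{eq:ratio}
    \frac{I_\alpha(-2s)I_\alpha(2s)}{I_\alpha(0)^2}\leq\frac{1+a}{(1-2s)(1+a-s)}.
  \end{equation}
\end{lem}

\begin{proof}
  Write $I=I_\alpha$ and fix $t>-1$.  The binomial series $\zeta^\alpha=\sum_{n\geq0}c_n(1-\zeta)^n$ has $(n+1)c_{n+1}=(n-\alpha)c_n$.  Integrating in polar coordinates about $\zeta=1$, we find
  \[
    I(t)=\sum_{n\geq0}T_n,\quad\text{where}\quad T_n=\frac{\pi\,n!\,|c_n|^2}{(t+1)(t+2)\cdots(t+n+1)}.
  \]
  The same formula at $t+1$ reads $I(t+1)=(t+1)\sum_{n\geq0}T_n/(n+t+2)$.  Now
  \[
    (n+1)T_{n+1}=\frac{|n-\alpha|^2}{n+t+2}\,T_n=\left(n-(t+2+2a)+\frac{|t+2+\alpha|^2}{n+t+2}\right)T_n.
  \]
  When we sum over $n<N$, the terms $(n+1)T_{n+1}-nT_n$ telescope, and we obtain
  \[
    \lim_{N\to\infty}\Big(NT_N+(t+2+2a)\sum_{n<N}T_n\Big)=\frac{|t+2+\alpha|^2}{t+1}\,I(t+1).
  \]
  The right-hand side is positive and finite, since $t+2+a>0$ and $0<I(t+1)\leq I(0)<\infty$.

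  If $t+2+2a\leq0$, it follows that $\liminf NT_N>0$, so $I(t)=\infty$.  If $t+2+2a>0$, the partial sums of $\sum T_n$ are bounded, so $I(t)<\infty$.  In this case $NT_N$ has a limit, which must be $0$ because $\sum T_n$ converges.  Hence
  \begin{equation}
  \label{eq:recurrence}
    \frac{I(t)}{I(t+1)}=\frac{|t+2+\alpha|^2}{(t+1)(t+2+2a)}.
  \end{equation}
  Taking $t=-2s$ proves the assertion about finiteness.

  By H\"older's inequality, $I(t)\leq I(0)^{1-t}I(1)^t$ for $0\leq t\leq1$, and so $I(2s)I(1-2s)\leq I(0)I(1)$.  For $s<1+a$, we use \eqref{eq:recurrence} at $t=-2s$ and $t=0$ to get
  \[
    \frac{I(-2s)I(2s)}{I(0)^2}\leq\frac{I(-2s)}{I(1-2s)}\cdot\frac{I(1)}{I(0)}
    =\frac{1+a}{(1-2s)(1+a-s)}\cdot\frac{|2-2s+\alpha|^2}{|2+\alpha|^2}.
  \]
  The last factor is at most $1$, because $0<2-2s+a\leq2+a$.
\end{proof}

\begin{rem}
\label{rem:Gauss}
  We have $I_\alpha(t)=\frac{\pi}{t+1}\,{}_2F_1(-\alpha,-\bar\alpha;t+2;1)$, and the telescoping argument above is the first step in the classical proof of Gauss's summation theorem \cite[\S14.11]{WhWa27}.  For real exponents, such formulas are familiar from the Forelli--Rudin estimates; see \cite[Section 2]{LPZ17}.
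\end{rem}

\section{Sobolev Spaces}

The spaces $W^s_{p,0}(\Omega)$ are defined by local coordinates and a partition of unity.  Norms without a subscript are $L^2$ norms.  We need only the following standard comparison, which is not special to our domain (compare \cite{Det81} and \cite[Section 2]{Har24b}).

\begin{lem}
\label{lem:Sobolev}
  For $0\leq s<\frac12$, there is a constant $C$ such that
  \begin{align}
  \label{eq:Hardy}
    \norm{\delta^{-s}f}&\leq C\norm{f}_{W^s}&&\text{for all }f\in W^s_{p,0}(\Omega),\\
  \label{eq:converse}
    \norm{f}_{W^s}&\leq C\norm{\delta^{-s}f}&&\text{for all }f\in A^2_{p,0}(\Omega).
  \end{align}
\end{lem}

\begin{proof}
  We may assume $s>0$.  On a bounded Lipschitz domain in Euclidean space with boundary distance $d$, we have $\norm{d^{-s}u}\leq C\norm{u}_{W^s}$ for $u\in W^s$ \cite[Theorem 1.4.4.3]{Gri85}.  We also have $\norm{u}_{W^s}\leq C(\norm{u}+\norm{d^{1-s}\nabla u})$ for $u$ smooth in the interior \cite[Theorem C.2]{ChSh01}.  A partition of unity transfers both inequalities to forms on $\Omega$, with $\delta$ in place of $d$.  The first is \eqref{eq:Hardy}.  The second reduces \eqref{eq:converse} to the estimate $\norm{\delta^{1-s}\nabla f}\leq C\norm{\delta^{-s}f}$.

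  For a small fixed $c>0$, the ball $B_q$ of radius $c\delta(q)$ about $q\in\Omega$ is a Euclidean ball in $\Omega$ on which $\delta$ is comparable to $\delta(q)$.  For holomorphic $f$, Cauchy's estimates give
  \[
    \delta(q)^{2-2s}|\nabla f(q)|^2\leq C\int_{B_q}\delta^{-4-2s}|f|^2\,dV.
  \]
  The set of $q$ for which $B_q$ contains a given point $q'$ has volume $O(\delta(q')^4)$, so integration in $q$ finishes the proof.
\end{proof}

\section{Fourier Series and Bergman Spaces}

For $\alpha=a+ib$, put $e_\alpha=e^{i(ay-bx)}$.  The characters of $E$ are the functions $e_\alpha$ with $\alpha$ in the lattice $\Lambda=\frac1\mu\mathbb{Z}+\frac i2\mathbb{Z}$.  The forms $e_{-1}dz$ and $dw$ are $G$-invariant, orthogonal, and of constant length, which we normalize to be $1$.  Accordingly, we set
\[
  \Lambda_\theta=
  \begin{cases}
    \Lambda&\text{if }\theta=1\text{ or }\theta=dw,\\
    \Lambda-1&\text{if }\theta=dz\text{ or }\theta=dz\wedge dw.
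  \end{cases}
\]
By \eqref{eq:product}, each $f\in L^2_{p,0}(\Omega)$ has a Fourier expansion
\begin{equation}
\label{eq:Fourier}
  f=\sum_{\deg\theta=p}\ \sum_{\alpha\in\Lambda_\theta}f_{\theta,\alpha}(\zeta)\,e_\alpha\theta
\end{equation}
with $f_{\theta,\alpha}\in L^2(\Delta)$.  Since $\delta$ depends only on $\zeta$, Parseval's identity gives
\begin{equation}
\label{eq:Parseval}
  \norm{\delta^{-s}f}^2=\operatorname{Area}(E)\sum_{\theta,\alpha}\norm{\delta^{-s}f_{\theta,\alpha}}^2_{L^2(\Delta)}\quad\text{for all }s\geq0.
\end{equation}

\begin{lem}
\label{lem:decomposition}
  The projection $P^p_\Omega$ acts on \eqref{eq:Fourier} by replacing each $f_{\theta,\alpha}$ with $Q_\alpha f_{\theta,\alpha}$, where $Q_\alpha=0$ if $\re\alpha\leq-1$ and
  \[
    Q_\alpha g=\frac{\langle g,\zeta^\alpha\rangle_{L^2(\Delta)}}{I_\alpha(0)}\,\zeta^\alpha\quad\text{if }\re\alpha>-1.
  \]
\end{lem}

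\begin{proof}
  In the coordinates $(\zeta,w)$, the operators $\partial_{\bar z}$ and $2\partial_{\bar w}$ become $e^{iy}\partial_{\bar\zeta}$ and $2\partial_{\bar w}+\zeta\partial_\zeta-\bar\zeta\partial_{\bar\zeta}$.  So $f=\sum_\theta F_\theta\,\theta$ is holomorphic if and only if each $F_\theta(\zeta,w)$ satisfies
  \[
    \partial_{\bar\zeta}F_\theta=0\quad\text{and}\quad\zeta\partial_\zeta F_\theta+2\partial_{\bar w}F_\theta=0
  \]
  in the sense of distributions.  The coefficients of these equations do not depend on $w$, so they hold if and only if they hold for each term of the Fourier series.  Since $2\partial_{\bar w}e_\alpha=-\alpha e_\alpha$, they say that $f_{\theta,\alpha}$ is holomorphic and $\zeta f_{\theta,\alpha}'=\alpha f_{\theta,\alpha}$.  Hence $f\in A^2_{p,0}(\Omega)$ exactly when every $f_{\theta,\alpha}$ lies in $\mathbb{C}\zeta^\alpha\cap L^2(\Delta)$.  The orthogonal projection onto this subspace is $Q_\alpha$, so the lemma follows from \eqref{eq:Parseval} with $s=0$.
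\end{proof}

\section{The Bergman Projection}

Let $r_p$ be the least positive value of $1+\re\alpha$, where $\alpha\in\Lambda_\theta$ and $\deg\theta=p$.  The values of $1+\re\alpha$ form the set $1+\frac1\mu\mathbb{Z}$ for $p=0$, the set $\frac1\mu\mathbb{Z}$ for $p=2$, and the union of the two for $p=1$.  Therefore
\begin{equation}
\label{eq:thresholds}
  r_0=r_1=1-\frac{\lceil\mu\rceil-1}{\mu}\leq\frac1\mu=r_2.
\end{equation}

\begin{thm}
\label{thm:regularity}
  If $0\leq s<\min\set{r_p,\frac12}$, then $P^p_\Omega$ is bounded on $W^s_{p,0}(\Omega)$.
\end{thm}

\begin{proof}
  Suppose that $\alpha$ occurs in \eqref{eq:Fourier} and $Q_\alpha\neq0$, so that $1+\re\alpha\geq r_p$.  By the Cauchy--Schwarz inequality, $|\langle g,\zeta^\alpha\rangle|^2\leq I_\alpha(2s)\norm{\delta^{-s}g}^2$.  Hence \eqref{eq:ratio} gives
  \[
    \norm{\delta^{-s}Q_\alpha g}^2\leq\frac{I_\alpha(-2s)I_\alpha(2s)}{I_\alpha(0)^2}\norm{\delta^{-s}g}^2
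    \leq\frac{r_p}{(1-2s)(r_p-s)}\norm{\delta^{-s}g}^2.
  \]
  The constant does not depend on $\alpha$, so Lemma \ref{lem:decomposition} and \eqref{eq:Parseval} yield $\norm{\delta^{-s}P^p_\Omega f}\leq C\norm{\delta^{-s}f}$.  Now apply \eqref{eq:converse} to $P^p_\Omega f$ and \eqref{eq:Hardy} to $f$.
\end{proof}

\begin{thm}
\label{thm:irregularity}
  If $r_p<\frac12$, then there is a real-analytic $(p,0)$-form $f$ on $M$ with $P^p_\Omega f\notin W^{r_p}_{p,0}(\Omega)$.
\end{thm}

\begin{proof}
  The real number $\alpha=r_p-1$ belongs to $\Lambda_\theta$ for some $\theta$ of degree $p$.  Take $f=e_\alpha\theta=e^{i\alpha y}\theta$.  The mean value property on $\Delta$ gives $\langle1,\zeta^\alpha\rangle=\pi$, so Lemma \ref{lem:decomposition} shows that $P^p_\Omega f=\pi I_\alpha(0)^{-1}\zeta^\alpha e_\alpha\theta$.  Thus $\norm{\delta^{-r_p}P^p_\Omega f}^2$ is a positive multiple of $I_\alpha(-2r_p)$, which is infinite by Lemma \ref{lem:integral}.  By \eqref{eq:Hardy}, $P^p_\Omega f\notin W^{r_p}_{p,0}(\Omega)$.
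\end{proof}

\begin{cor}
\label{cor:sharp}
  Let $0<r<\frac12$.  Take $\mu=\frac1{1-r}$ if $p\in\{0,1\}$, and $\mu=\frac1r$ if $p=2$.  Then $\Omega$ has properties (3) and (4) of Theorem \ref{thm:main}.
\end{cor}

\begin{proof}
  In the first case $\lceil\mu\rceil=2$.  In both cases, then, \eqref{eq:thresholds} gives $r_p=r$, and Theorems \ref{thm:regularity} and \ref{thm:irregularity} apply.
\end{proof}

Together with Proposition \ref{prop:geometry}, this proves Theorem \ref{thm:main}.

\begin{rem}
\label{rem:comparison}
  The arXiv version of \cite{Har24a} states the threshold for $p=0$ with $\lfloor\mu\rfloor$ in place of $\lceil\mu\rceil$, and consequently finds the threshold $\frac1\mu$ for $p=1$.  These values agree with \eqref{eq:thresholds} when $\mu$ is an integer.  The difference arises in the proof of Theorem 7.2 there, where the least integer greater than $-\mu$ should be $1-\lceil\mu\rceil$.  As we have seen, Theorem \ref{thm:main} is unaffected.

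  For example, when $\mu=\frac52$ the function $z^{-4/5}=\zeta^{-4/5}e_{-4/5}$ lies in the Bergman space, and $r_0=r_1=\frac15<\frac25=r_2$.  So $P^0_\Omega$ can be strictly less regular than the invariant projection $P^2_\Omega$.  This gives a negative answer to a question in the introduction of \cite{Har24a}.
\end{rem}

\end{document}
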